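\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}

\title{Vanishing Land Rents and the First Welfare Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Land makes competitive equilibria with overlapping generations Pareto efficient if its share of output does not vanish. Under unbalanced growth the share does vanish. We find the exact rate of decline that efficiency tolerates. With two-period lives, aggregate risk, and bounded elasticities of substitution, every equilibrium is efficient if the square roots of the land share have an infinite sum along every history. If the sum is finite along even one history, there is an economy with the same land shares in which no equilibrium is efficient. Sufficiency extends to capital, many goods, and arbitrary finite lifetimes. We also extend the Cass criterion to exchange economies with any demographic structure: if elasticities are below one or consumption shares are bounded away from zero, an equilibrium is efficient if and only if a random walk that follows expenditures is recurrent.
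\end{abstract}

\section{Introduction}

Land-intensive activities account for a shrinking part of a growing economy. Hirano and Toda (2023) document this trend and derive its consequence for asset prices: when labor productivity outpaces land productivity, the ratio of rents to wages can be summable over time, and land is then overvalued.

The same trend undermines a classical welfare argument. Competitive equilibria with overlapping generations (OLG) can be Pareto inefficient (Samuelson, 1958), and the standard reply is that actual economies contain land. Land has a finite price, so its rents have finite present value. If rents are a nonvanishing fraction of output, then output also has finite present value, and the usual proof of the First Welfare Theorem applies. When the fraction tends to zero, this reasoning fails and inefficiency can return (Rhee, 1991). To our knowledge, it has remained open how fast the land share may vanish before the guarantee is lost.

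This paper answers that question. Let $d_t$ be the ratio of land rent to output at time $t$. Consider two-period OLG economies with aggregate risk in which elasticities of substitution are bounded. Theorem \ref{thm:land} shows that every equilibrium is efficient if
\begin{equation}
    \sum_{t=0}^\infty \sqrt{d_t}=\infty \label{eq:intro}
\end{equation}
along every history. A version of this condition works for many goods, capital accumulation, and arbitrary finite lifetimes. Theorem \ref{thm:sharp} shows that \eqref{eq:intro} is exact. If it fails along a single history, there is an economy with the same land shares that has equilibria, all of which are inefficient.

The square root is easiest to understand without risk. Let $v_t$ be the present value of date $t$ output. Land has finite value, so $\sum v_td_t<\infty$. By the criterion of Cass (1972), inefficiency requires $\sum 1/v_t<\infty$. The Cauchy--Schwarz inequality shows that the two can hold together only if $\sum\sqrt{d_t}<\infty$. Under risk we cannot argue history by history, because state prices are endogenous and the Cass criterion is no longer a single sum. We instead use a cutoff estimate. Our condition resembles that of Hirano and Toda (2023), who eliminate the discount factor in favor of a sum of rent-income ratios.

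The converse uses their overvaluation mechanism directly. Suppose the buyers of land save a fraction $\delta_t$ of output. Land is overvalued if $\sum d_t/\delta_t<\infty$, and the overvaluation is too small to restore efficiency if $\sum\delta_t<\infty$. Growth can be unbalanced in both ways at once exactly when \eqref{eq:intro} fails. The main work is to design the rest of the economy so that no other equilibrium does better.

The analysis has three consequences. First, efficiency needs much less land than previously known. A share of $\epsilon/t^2$ suffices for any $\epsilon>0$, although these shares have an arbitrarily small total. Second, the threshold for efficiency differs from the threshold for bubbles. If $d_t$ is of order $t^{-g}$ with $1<g\le 2$, land can be overvalued and yet it guarantees efficiency. Third, the method yields a Cass criterion that does not depend on the demographic structure. Let a unit of money move from a consumer to a good in proportion to the consumer's spending, and from a good to a consumer in proportion to consumption of that good. Theorem \ref{thm:cass} shows that, in exchange economies with elasticities below one or with consumption shares bounded away from zero, the equilibrium is efficient if and only if the money is certain to return to its starting point.

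\section{Related literature}

McCallum (1987), Homburg (1991), and Rhee (1991) show that land with a nonvanishing income share rules out dynamic inefficiency. The most recent form of this result is Theorem 1 of Hirano and Toda (2025), which assumes $\liminf d_t>0$ in a deterministic economy with arbitrary lifetimes and needs no curvature assumption. For vanishing shares, that paper and Bosi, Le Van, and Pham (2025) obtain efficiency in deterministic two-period economies when the \emph{price} of the asset stays significant relative to the economy. We impose curvature bounds, but we let both the rent and the price vanish, allow for risk, and prove a converse. Abel et al.\ (1989) propose a test based on net dividends. Chattopadhyay (2008) shows that their test can fail and gives another sufficient condition for nonnegative dividends. We return to this test in \S\ref{subsec:amsz}.

The criterion of Cass (1972) was adapted to OLG economies by Balasko and Shell (1980) and Okuno and Zilcha (1980), and to two-period lives on an event tree by Chattopadhyay and Gottardi (1999). Dognini (2026) allows for unbounded population and endowments. Bloise (2008) characterizes a stronger, uniform notion of inefficiency. With heterogeneous lifetimes, Molina-Abraldes and Pintos-Clap\'es (2003) obtain necessary conditions and sufficient conditions, and show that these need not coincide without restrictions on prices. Theorem \ref{thm:cass} gives a single exact condition with no such restrictions, and it covers infinite lifetimes and risk. Our curvature bounds are stated in a unit-free form and are not nested with those of the earlier papers.

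Economies with fiat money and no efficient equilibrium go back to Cass, Okuno, and Zilcha (1979); see also Burke (1987). Theorem \ref{thm:sharp} determines which dividend processes exclude this possibility. Its proof combines the logarithmic savers of Hirano and Toda (2023) with a pair of consumers who have mirror-image preferences, a device familiar from Shapley and Shubik (1977).

Our mathematical tools are classical. They are the Dirichlet principle for networks (Lyons and Peres, 2016, Ch.~2), the cutoff estimate known as Caccioppoli's inequality, and the method of extremal length (Duffin, 1962; He and Schramm, 1995). In statistics, Brown (1971) relates admissibility to recurrence in a similar spirit. We know of no earlier use of recurrence to characterize efficient equilibria.

\section{Equilibrium and efficiency}

There is a countable set $J$ of goods, which may be distinguished by date and event, and a countable set of agents, each a consumer or a firm. Agent $a$ deals in a nonempty set $J_a\subset J$ and chooses a plan $x_a\in\R_+^{J_a}$. A consumer $i$ has a preference relation $\succsim_i$ over plans. A firm has a set of admissible plans, and each of its goods is either an input or an output. Let $\varepsilon_{aj}=-1$ if $j$ is an output of $a$, and $\varepsilon_{aj}=1$ otherwise. Sums over pairs $(a,j)$ always run over $j\in J_a$.

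The aggregate endowment of good $j$ is $\omega_j\ge0$. An allocation is \emph{feasible} if the firms' plans are admissible and, for each $j$, total consumption and input do not exceed $\omega_j$ plus total output. We assume that the latter quantity is at most some $Y_j\in(0,\infty)$ in every feasible allocation, and call $Y_j$ \emph{potential output}. In an exchange economy we take $Y_j=\omega_j>0$.

\begin{defn}\label{defn:eq}
An \emph{equilibrium} consists of date 0 prices $p_j>0$ and a feasible allocation $x$ such that all markets clear with equality, $p\cdot x_a<\infty$ for each agent, firms maximize profit, and each consumer's plan is strictly positive on $J_i$ and is best among plans that cost no more. It is \emph{efficient} if no feasible allocation is weakly preferred by all consumers and strictly preferred by one.
\end{defn}

The definition does not say where wealth comes from, so it covers equilibria with bubbles, money, or transfers. Consumers born in different events count as different agents, so under risk efficiency means conditional Pareto optimality.

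\section{Land Efficiency Theorem}

\subsection{Model}

\paragraph{Land}
Land yields a rent of $D_j\in[0,Y_j]$ units of good $j$. The rent is part of the endowment or of output, and it may be endogenous. The \emph{land share} is $d_j=D_j/Y_j$. We use only one property of land, namely that its rents have finite value:
\begin{equation}
    \sum_{j\in J}p_jD_j<\infty. \label{eq:finite}
\end{equation}

\paragraph{Demography}
The economy is \emph{locally finite} if each agent deals in finitely many goods and each good is dealt in by finitely many agents. Lifetimes need not be uniformly bounded. A \emph{chain} is a finite or infinite sequence of distinct goods $j_0,j_1,\dotsc$ in which any two consecutive goods belong to a common set $J_a$.

\paragraph{Two-period economies}
In the leading case, goods are the nodes $s$ of an event tree with root $s_0$. Each node has a finite, nonempty set of successors $s^+$. Finitely many agents are born at each node, and each deals in that node and some (possibly none) of its successors. We call this a \emph{two-period economy}. A \emph{history} is an infinite sequence $s_0,s_1,\dotsc$ with $s_{t+1}\in s_t^+$. If land trades at ex-rent prices $P(s)\ge0$, the absence of arbitrage gives
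\begin{equation}
    p(s)P(s)=\sum_{s'\in s^+}p(s')\,[P(s')+D(s')]. \label{eq:noarb}
\end{equation}
Iterating, we get $\sum_s p(s)D(s)\le p(s_0)[P(s_0)+D(s_0)]$. Thus \eqref{eq:finite} holds whether or not land is overvalued.

\subsection{Elasticity of substitution}

Fix an equilibrium and let $c_{ij}=p_jx_{ij}$ be the expenditure of consumer $i$ on good $j$. For $\sigma>0$ with $\sigma\neq1$, put $\rho=1/\sigma$ and
\begin{equation*}
    \psi(r)=\frac{r^{1-\rho}-1}{1-\rho},\qquad r\ge0,
\end{equation*}
with $\psi(0)=-\infty$ if $\rho>1$. Our first assumption says that each consumer's upper contour set lies inside that of a consumer with constant elasticity of substitution (CES) $\sigma$ who makes the same choice. It also requires curvature in production.

\begin{asmp}\label{asmp:upper}
There are constants $\sigma\ne1$ and $\kappa>0$ with the following properties.
\begin{enumerate}
\item For each consumer $i$, $x_i'\succsim_i x_i$ implies $\sum_j c_{ij}\psi(x'_{ij}/x_{ij})\ge0$.
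\item For each firm $a$ and each feasible allocation $x'$,
\begin{equation}
    \sum_j \varepsilon_{aj}p_j(x'_{aj}-x_{aj})\ge\kappa\sum_j p_j\frac{(x'_{aj}-x_{aj})^2}{x'_{aj}+x_{aj}}, \label{eq:Q}
\end{equation}
where $0/0=0$.
\end{enumerate}
\end{asmp}

The series in (i) is well defined because $\psi$ is bounded on one side. The second assumption keeps preferences away from perfect complements. It is needed only to prove inefficiency.

\begin{asmp}\label{asmp:lower}
There is a constant $\Lambda\ge1$ with the following property. For each consumer $i$, if $|h_j|\le1/2$ for all $j\in J_i$ and $\sum_jc_{ij}(h_j-\Lambda h_j^2)\ge0$, then the plan $((1+h_j)x_{ij})_j$ is weakly preferred to $x_i$. It is strictly preferred if the sum is positive.
\end{asmp}

Both assumptions follow from familiar conditions on primitives. Say that $u$ has \emph{curvature} in $[\rho,\bar\rho]$ if $u'$ is positive, continuous, and piecewise continuously differentiable, and $\rho\le-yu''(y)/u'(y)\le\bar\rho$ wherever $u''(y)$ exists. For a utility function, curvature is relative risk aversion. Proofs of all results are in Appendix \ref{sec:proof}.

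\begin{prop}\label{prop:primitive}
Let $0<\rho\le\bar\rho<\infty$ with $\rho\neq1$. Suppose each consumer has utility $\sum_ju_{ij}(x_{ij})$, where every $u_{ij}$ has curvature in $[\rho,\bar\rho]$. Suppose each firm turns $K$ units of one input into finitely many outputs $f_j(K)$, where each $f_j$ is nonnegative, continuous, and concave, and has curvature at least $\rho$ over feasible input levels. Then Assumptions \ref{asmp:upper} and \ref{asmp:lower} hold in every equilibrium, with $\sigma=1/\rho$.
\end{prop}

Logarithmic utility is covered by any $\sigma>1$. The firms in Proposition \ref{prop:primitive} include neoclassical capital accumulation with inelastically supplied labor and land: $K$ is investment at node $s$, and $f_{s'}(K)$ is gross output at $s'\in s^+$.

\subsection{Unbalanced growth and efficiency}

Our first main result gives the condition under which land guarantees efficiency.

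\begin{thm}[Land Efficiency]\label{thm:land}
Consider an equilibrium of a locally finite economy that satisfies Assumption \ref{asmp:upper} and \eqref{eq:finite}. If
\begin{equation}
    \sum_{n=0}^\infty\sqrt{d_{j_n}}=\infty\quad\text{for every infinite chain } j_0,j_1,\dotsc, \label{eq:chain}
\end{equation}
then the equilibrium is efficient. In a two-period economy, \eqref{eq:chain} holds whenever
\begin{equation}
    \sum_{t=0}^\infty\sqrt{d(s_t)}=\infty\quad\text{for every history } s_0,s_1,\dotsc. \label{eq:path}
\end{equation}
\end{thm}

The idea is to treat $\sqrt{d_j}$ as the length of good $j$. A Pareto improvement must draw resources from infinitely far away. We give nearby agents full welfare weight and let the weights fall to zero over one unit of distance. Weights then vary by at most a multiple of $\sqrt{d_j}$ among the users of good $j$. By curvature, the gain from reallocating that good is of second order in this variation, hence of order $p_jY_jd_j=p_jD_j$. Under \eqref{eq:chain}, the weights can fall arbitrarily far from the starting point, where the remaining value of rents is negligible.

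To state the converse, fix an event tree and land shares $d(s)\in(0,1)$, and choose units so that $\omega(s)=1$. A \emph{regular economy} is a two-period exchange economy of the following kind. An initial old consumer lives only at the root and owns the land. Every other consumer has a nonzero endowment, and these endowments add up to $1-d(s)$ at each node $s$. Utilities are additive, with curvature in a common interval $[\rho,\bar\rho]\subset(0,\infty)$.

Let $P(s)$ be the total saving at $s$ of the consumers born there, excluding the initial old. A \emph{land equilibrium} consists of positive prices and a market-clearing allocation such that $P(s)\ge0$ for all $s$, the initial old consumes $P(s_0)+d(s_0)$, and every other consumer maximizes utility given the value of his endowment. By market clearing, the old at $s$ consume $P(s)+d(s)$ more than their endowment. Adding the budget constraints of a generation then gives \eqref{eq:noarb}. This is the usual sequential equilibrium in which the young buy the land at price $P(s)$ and trade one-period contingent claims. Since marginal utility is infinite at zero, it is an equilibrium in the sense of Definition \ref{defn:eq}.

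\begin{thm}[Exactness]\label{thm:sharp}
For any event tree and any land shares $d(s)\in(0,1)$, the following statements are equivalent.
\begin{enumerate}
\item Condition \eqref{eq:path} holds.
\item In every regular economy, every land equilibrium is efficient.
\item Every regular economy that has a land equilibrium has an efficient one.
\end{enumerate}
If \eqref{eq:path} fails, the counterexample to (iii) can be chosen with relative risk aversion between 1 and 3.
\end{thm}

Thus the condition that makes \emph{all} equilibria efficient is also the one that guarantees \emph{some} efficient equilibrium. Note also that \eqref{eq:path} concerns every history, not almost every history. A transfer scheme can be confined to a single history, and each of its finite segments matters to the consumers born along it.

\section{A general Cass criterion}

We now characterize efficiency in exchange economies, with or without land. Local finiteness is not assumed, so consumers may live forever.

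A \emph{network} is a countable graph with positive edge weights whose total at each vertex is finite. Its random walk leaves each vertex along an edge chosen with probability proportional to the weight. The network is \emph{recurrent} if, from every vertex, the walk returns with probability one.

Given an equilibrium, let $v_j=p_j\omega_j$ be the value of good $j$ and $\alpha_{ij}=x_{ij}/\omega_j$ the share of it that goes to consumer $i$. The \emph{expenditure network} has consumers and goods as vertices. It joins $i$ to each $j\in J_i$ with weight $c_{ij}=v_j\alpha_{ij}$.

\begin{thm}[Recurrence Criterion]\label{thm:cass}
Consider an equilibrium of an exchange economy.
\begin{enumerate}
\item If Assumption \ref{asmp:lower} holds and the equilibrium is efficient, then the expenditure network is recurrent.
\item If Assumption \ref{asmp:upper} holds with $\sigma<1$ and the expenditure network is recurrent, then the equilibrium is efficient.
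\item If Assumption \ref{asmp:upper} holds with $\sigma>1$ and the weights $v_j\alpha_{ij}^{1/\sigma}$ define a recurrent network, then the equilibrium is efficient.
\end{enumerate}
In particular, suppose both assumptions hold and either $\sigma<1$ or $\inf\alpha_{ij}>0$. Then the equilibrium is efficient if and only if the expenditure network is recurrent.
\end{thm}

If aggregate wealth $\sum_jv_j$ is finite, the walk has a stationary distribution and is therefore recurrent. This is the case covered by the classical First Welfare Theorem. In the deterministic model with one consumer per generation and two-period lives, the network is a half-line. A half-line is recurrent exactly when the reciprocals of its weights have an infinite sum, and with shares bounded below this is the Cass criterion $\sum1/v_t=\infty$.

The proof of (i) gives an explicit improvement. Let $e(z)$ be the probability that the walk started at $z$ never visits a given consumer. Then one multiplies $x_{ij}$ by $1+\lambda(e(j)^2-e(i)^2)$ for a small $\lambda>0$.

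The next result shows that the land argument accounts for all efficient equilibria once fictitious rents are allowed.

\begin{cor}\label{cor:shadow}
Consider an equilibrium of a locally finite exchange economy in which Assumptions \ref{asmp:upper} and \ref{asmp:lower} hold and $\inf\alpha_{ij}>0$. It is efficient if and only if some $d\in[0,1]^J$ satisfies \eqref{eq:chain} and $\sum_jv_jd_j<\infty$.
\end{cor}

When elasticities reach one and shares are arbitrarily small, Theorem \ref{thm:cass} leaves a gap between (i) and (iii). No test based only on prices and quantities can close it.

\begin{exmp}
Let $b_1=1$ and $b_{t+1}=4^{b_t}$, and let all prices be 1. Consumer 0 consumes one unit of good 1. Consumer $t\ge1$ consumes $y=2b_t$ units of good $t$ and $z=1$ unit of good $t+1$. The expenditure network is a half-line on which every other edge has weight 1, so it is recurrent. With utility $-4b_t^2/y-1/z$, this is an equilibrium with $\sigma=1/2$, and it is efficient by Theorem \ref{thm:cass}(ii). With utility $2b_t\log y+\log z$, the same prices and quantities form an inefficient equilibrium. Indeed, if each consumer $t\ge1$ gives $b_t$ units to consumer $t-1$, then consumer 0 gains, and the utility of consumer $t$ rises by $\log(1+b_{t+1})-2b_t\log2>0$.
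\end{exmp}

\section{Examples}

We apply the theorems to three settings from the literature.

\subsection{Overvalued land and efficient markets}

Consider a deterministic two-period economy with the technology of Hirano and Toda (2023). Output is a CES function of labor and land with elasticity $\sigma_F>1$, and the relative productivity of labor is $A_t\to\infty$. The land share is then of order $A_t^{1/\sigma_F-1}$. Factors are supplied inelastically, so we may regard this as an exchange economy. Suppose $A_t$ grows polynomially, so that $d_t$ is of order $t^{-g}$ for some $g>0$.

In a deterministic economy with positive land prices, land is overvalued if and only if $\sum D_t/P_t<\infty$ (Montrucchio, 2004, Proposition 7). Since $P_t\le Y_t$, there are three regimes. If $g\le1$, land is never overvalued and equilibria are efficient. If $1<g\le2$, land is overvalued whenever the young save a fixed fraction of wages, yet all land equilibria of all regular economies are efficient. If $g>2$, or if $A_t$ grows exponentially, land offers no guarantee: for some preferences and income distribution, no land equilibrium is efficient.

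\subsection{The net dividend criterion}\label{subsec:amsz}

Abel et al.\ (1989) assess efficiency from the value $V$ of the market portfolio and its net dividend $N$, which is capital income minus investment. In a two-period economy, suppose $V>0$ and $V+N>0$, and that \eqref{eq:noarb} holds with $(V,N)$ in place of $(P,D)$. Net dividends may be negative.

\begin{prop}\label{prop:amsz}
Under Assumption \ref{asmp:upper}, the equilibrium is efficient if, along every history,
\begin{equation*}
    \sum_{t=0}^\infty\frac{V(s_t)}{Y(s_t)}\prod_{n=1}^t\left(1+\frac{N(s_n)}{V(s_n)}\right)=\infty.
\end{equation*}
\end{prop}

The condition $N/V\ge\epsilon>0$ of Abel et al.\ is therefore sufficient as long as $V/Y$ falls no faster than $(1+\epsilon)^{-t}$. Sums of compounded returns along histories also appear in Barbie, Hagedorn, and Kaul (2007). Here the test follows from Theorem \ref{thm:land} applied to fictitious rents.

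\subsection{Unbounded lifetimes}

Consider an exchange economy with one good at each date $t\ge0$ and one consumer, or cohort, born at each date $i\ge0$. Suppose $\{i,i+1\}\subset J_i\subset\{i,i+1,\dotsc\}$. In perpetual youth models such as Blanchard (1985), a cohort's share of consumption decays geometrically with age. The Cass criterion then remains valid.

\begin{prop}\label{prop:youth}
Suppose Assumptions \ref{asmp:upper} and \ref{asmp:lower} hold, and let $\tau=\min\{1,1/\sigma\}$. Suppose there are constants $C,\eta>0$, $\lambda\in(0,1)$, and $\gamma\ge1$ with $\gamma\lambda^\tau<1$ such that
\begin{equation*}
    \alpha_{it}\le C\lambda^{t-i},\qquad \min\{\alpha_{ii},\alpha_{i,i+1}\}\ge\eta,\qquad v_{t+1}\le\gamma v_t.
\end{equation*}
Then the equilibrium is efficient if and only if $\sum_t1/v_t=\infty$.
\end{prop}

With slower decay the Cass criterion fails, even at the golden rule.

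\begin{prop}\label{prop:heavy}
Let $1<g<2$, $p_t=1$, and $x_{it}=(1+t-i)^{-g}$ for $t\ge i$. Under Assumption \ref{asmp:lower}, this equilibrium is inefficient, although $v_t$ converges to a finite positive limit.
\end{prop}

These prices and quantities arise, for instance, when cohort $i$ has utility $\sum_{t\ge i}(1+t-i)^{-g}\log x_{it}$. The interest rate equals the long-run growth rate, but long lives link distant dates so strongly that the random walk escapes.

\appendix

\section{Proofs}\label{sec:proof}

\subsection{Proof of Proposition \ref{prop:primitive}}

We start with an inequality that is used throughout.

\begin{lem}\label{lem:psi}
There is $\kappa_0\in(0,1/2]$, depending only on $\rho$, such that
\begin{equation*}
    r-1-\psi(r)\ge\kappa_0\frac{(r-1)^2}{r+1}\qquad\text{for all } r\ge0.
\end{equation*}
\end{lem}

\begin{proof}
The ratio of the left side to $(r-1)^2/(r+1)$ is continuous and positive on $(0,\infty)\setminus\{1\}$, by strict concavity of $\psi$. It tends to $\rho$ as $r\to1$ and to 1 as $r\to\infty$. As $r\to0$, it tends to its value at 0, which is $\rho/(1-\rho)$ if $\rho<1$ and $\infty$ if $\rho>1$. Hence it is bounded away from zero.
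\end{proof}

If $u$ has curvature at least $\rho$, then $y^\rho u'(y)$ is nonincreasing. Integrating from $y$ to $ry$ gives
\begin{equation}
    u(ry)-u(y)\le yu'(y)\psi(r). \label{eq:upper}
\end{equation}
If the curvature is at most $\bar\rho$, then $|u''|\le\bar\rho2^{\bar\rho+1}u'(y)/y$ on $[y/2,3y/2]$. Taylor's theorem then gives, for $|h|\le1/2$,
\begin{equation*}
    u((1+h)y)-u(y)\ge yu'(y)(h-\Lambda h^2),\qquad\Lambda=\max\{1,\bar\rho2^{\bar\rho}\}.
\end{equation*}
By the first-order conditions, $x_{ij}u_{ij}'(x_{ij})$ is proportional to $c_{ij}$ as $j$ varies. Summing the two inequalities over $j$ yields Assumptions \ref{asmp:upper}(i) and \ref{asmp:lower}.

Now consider a firm with input price $p_0$ and equilibrium input $K$. Since $f_j'(0+)=\infty$, we have $K>0$. Let $rK$ be another feasible input level, and put
\begin{equation*}
    y_j=f_j(K),\quad\Delta_j=f_j(rK)-y_j,\quad\mu_j=Kf_j'(K),\quad L_j=\mu_j(r-1)-\Delta_j.
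\end{equation*}
Concavity gives $\mu_j\le y_j$. By \eqref{eq:upper} and Lemma \ref{lem:psi},
\begin{equation*}
    L_j\ge\kappa_0\mu_j(r-1)^2/(r+1).
\end{equation*}
The first-order condition is $p_0K=\sum_jp_j\mu_j$. Hence the left side of \eqref{eq:Q} equals $\sum_jp_jL_j$, and the input term of the sum on the right side is at most $\sum_jp_jL_j/\kappa_0$.

It remains to bound the output terms. If $r\ge1$, then $0\le\Delta_j\le\mu_j(r-1)$, so
\begin{equation*}
    \frac{\Delta_j^2}{2y_j+\Delta_j}\le\mu_j\frac{(r-1)^2}{r+1}\le\frac{L_j}{\kappa_0}.
\end{equation*}
If $r<1$, then $|\Delta_j|=\mu_j(1-r)+L_j\le y_j$, so
\begin{equation*}
    \frac{\Delta_j^2}{2y_j+\Delta_j}\le\frac{\Delta_j^2}{y_j}\le2\mu_j(1-r)^2+2L_j\le\frac{5L_j}{\kappa_0}.
\end{equation*}
Thus \eqref{eq:Q} holds with $\kappa=\kappa_0/6$. \qed

\subsection{Proof of Theorem \ref{thm:land}}

The proof rests on three lemmas. For a feasible allocation $x'$, define
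\begin{equation*}
    \theta_{aj}=\varepsilon_{aj}p_j(x'_{aj}-x_{aj}),\qquad m_{aj}=p_j(x'_{aj}+x_{aj}).
\end{equation*}
Then $|\theta_{aj}|\le m_{aj}$. In any feasible allocation, total use and total output of good $j$ are each at most $Y_j$. Since $x$ clears markets and $x'$ is feasible, we obtain
\begin{equation}
    \sum_am_{aj}\le4p_jY_j,\qquad\sum_a\theta_{aj}\le0. \label{eq:feas}
\end{equation}

\begin{lem}\label{lem:cutoff}
Let $x'$ be feasible. Suppose that $\sum_jm_{aj}<\infty$ and \eqref{eq:Q} hold for every agent $a$, whether consumer or firm. Then for every finitely supported real function $F$ on agents and goods,
\begin{equation*}
    \sum_{a,j}F(a)^2\frac{\theta_{aj}^2}{m_{aj}}\le\left(\frac2\kappa+\frac4{\kappa^2}\right)\sum_{a,j}m_{aj}(F(a)-F(j))^2.
\end{equation*}
\end{lem}

\begin{proof}
Only finitely many rows and columns of the array $(m_{aj})$ contribute to the sums below, and each is summable. So all sums converge absolutely. Multiply \eqref{eq:Q} by $F(a)^2$, sum over $a$, and use \eqref{eq:feas}:
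\begin{equation*}
    \kappa\sum_{a,j}F(a)^2\frac{\theta_{aj}^2}{m_{aj}}\le\sum_{a,j}\theta_{aj}F(a)^2\le\sum_{a,j}\theta_{aj}(F(a)^2-F(j)^2).
\end{equation*}
Write $\Delta=F(a)-F(j)$ and drop subscripts. Each term on the right satisfies
\begin{equation*}
    \theta(2F(a)\Delta-\Delta^2)\le\frac\kappa2F(a)^2\frac{\theta^2}{m}+\frac2\kappa m\Delta^2+m\Delta^2.
\end{equation*}
Moving the first of these terms to the left gives the claim.
\end{proof}

Fix a good $j_0$. The \emph{length} of a chain is the sum of $\sqrt{d_j}$ over its goods. Let $L(j)$ be the infimum of the lengths of chains from $j_0$ to $j$, with $L(j)=\infty$ if there is none. For an agent $a$, let $L(a)=\min_{j\in J_a}L(j)$.

\begin{lem}\label{lem:length}
If $j\in J_a$, then $L(a)\le L(j)\le L(a)+\sqrt{d_j}$. If the economy is locally finite and \eqref{eq:chain} holds, then for each $N$ only finitely many goods and agents satisfy $L\le N$.
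\end{lem}

\begin{proof}
A chain that ends in $J_a$ either already contains $j$ or can be extended by $j$. This proves the first claim.

Suppose infinitely many goods satisfy $L\le N$. Then there are infinitely many finite chains that start at $j_0$ and have length at most $N+1$. Ordered by extension, they form a tree, which is finitely branching by local finiteness. K\"onig's lemma yields an infinite chain of length at most $N+1$, contrary to \eqref{eq:chain}. So there are finitely many such goods. By local finiteness, there are also finitely many such agents.
\end{proof}

\begin{lem}\label{lem:tree}
In a two-period economy, every infinite chain contains all but finitely many nodes of some history.
\end{lem}

\begin{proof}
Let $S(s)$ consist of $s$ and its descendants. Given an infinite chain $(j_n)$, finite branching lets us choose a history $(s_t)$ such that each $S(s_t)$ contains infinitely many nodes of the chain. Let $t$ exceed the date of $j_0$, and let $j_n$ be the first node of the chain in $S(s_t)$. Then $n\ge1$, and $j_{n-1}\notin S(s_t)$ is the parent, a child, or a sibling of $j_n$. If $j_n\ne s_t$, all such nodes lie in $S(s_t)$. Therefore $j_n=s_t$.
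\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:land}]
Let $x'$ be feasible and weakly preferred by all consumers. We show that $x'=x$. With $r_{ij}=x'_{ij}/x_{ij}$, Assumption \ref{asmp:upper}(i) and Lemma \ref{lem:psi} give
\begin{equation*}
    \sum_jc_{ij}(r_{ij}-1)\ge\sum_jc_{ij}(r_{ij}-1-\psi(r_{ij}))\ge\kappa_0\sum_jc_{ij}\frac{(r_{ij}-1)^2}{r_{ij}+1}.
\end{equation*}
After replacing $\kappa$ by $\min\{\kappa,\kappa_0\}$, inequality \eqref{eq:Q} therefore holds for all agents.

Fix an agent $a_0$ and define $L$ from some $j_0\in J_{a_0}$. Let
\begin{equation*}
    F_N=\min\{1,\max\{N+1-L,0\}\}.
\end{equation*}
By Lemma \ref{lem:length}, $F_N$ has finite support and $|F_N(a)-F_N(j)|\le\sqrt{d_j}$ for $j\in J_a$. This difference is zero unless $N<L(j)<\infty$. By \eqref{eq:feas},
\begin{equation*}
    \sum_{a,j}m_{aj}(F_N(a)-F_N(j))^2\le4\sum_{j:\,N<L(j)<\infty}p_jD_j,
\end{equation*}
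and the right side tends to zero as $N\to\infty$ by \eqref{eq:finite}. Since $F_N(a_0)=1$ for large $N$, Lemma \ref{lem:cutoff} gives $\theta_{a_0j}=0$ for all $j\in J_{a_0}$. As $a_0$ is arbitrary, $x'=x$. The last statement of the theorem follows from Lemma \ref{lem:tree}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cass}}

For a network with weights $w$, let $\cE_w(F)$ be the sum of $w_{zz'}(F(z)-F(z'))^2$ over all edges. We recall the Dirichlet principle and include the short proof, because our networks may have infinite degrees.

\begin{lem}\label{lem:dirichlet}
The walk from $z$ returns with probability one if and only if the infimum of $\cE_w(F)$ over finitely supported $F$ with $F(z)=1$ is zero.
\end{lem}

\begin{proof}
Take finite sets $Z_n\ni z$ that increase to the vertex set. Let $u_n(y)$ be the probability that the walk from $y$ reaches $z$ before leaving $Z_n$. Then $u_n(z)=1$, $u_n$ vanishes off $Z_n$, and $u_n$ is harmonic on $Z_n\setminus\{z\}$. Let $F$ be supported in $Z_n$ with $F(z)=1$. Summation by parts gives
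\begin{equation*}
    \cE_w(F)=\cE_w(u_n)+\cE_w(F-u_n),\qquad\cE_w(u_n)=\sum_yw_{zy}(1-u_n(y)).
\end{equation*}
As $n\to\infty$, the last sum decreases to $\sum_yw_{zy}$ times the probability of never returning to $z$.
\end{proof}

We use two consequences. First, networks whose weights agree up to bounded factors are recurrent together. Second, suppose the network contains an infinite path of distinct vertices whose edges satisfy $\sum1/w<\infty$. Any finitely supported $F$ that equals 1 at the first vertex satisfies $1\le\cE_w(F)\sum1/w$, by the Cauchy--Schwarz inequality. So such a network is not recurrent.

\begin{proof}[Proof of (i)]
Suppose the expenditure network is not recurrent. Recurrence is shared by all vertices of a connected component, so there is a consumer $i_0$ to whom the walk may fail to return. Let $e(z)$ be the probability that the walk from $z$ never visits $i_0$. Then $e(i_0)=0$, $e$ is harmonic at every other vertex, and $e(j)>0$ for some $j\in J_{i_0}$. At every vertex $z$, we therefore have $e(z)\sum_{z'}c_{zz'}(e(z')-e(z))=0$. Hence
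\begin{equation}
    \sum_{z'}c_{zz'}(e(z')^2-e(z)^2)=\sum_{z'}c_{zz'}(e(z')-e(z))^2=:\Gamma(z). \label{eq:gamma}
\end{equation}

Let $\lambda=1/(8\Lambda)$, $h_{ij}=\lambda(e(j)^2-e(i)^2)$, and $x'_{ij}=(1+h_{ij})x_{ij}$. Note that $|h_{ij}|\le1/8$. Applying \eqref{eq:gamma} at good $j$ gives $\sum_ic_{ij}h_{ij}=-\lambda\Gamma(j)\le0$, so $x'$ is feasible. Applying \eqref{eq:gamma} at consumer $i$, together with $h_{ij}^2\le4\lambda^2(e(j)-e(i))^2$, gives
\begin{equation*}
    \sum_jc_{ij}(h_{ij}-\Lambda h_{ij}^2)\ge(\lambda-4\Lambda\lambda^2)\Gamma(i)=\frac\lambda2\Gamma(i)\ge0.
\end{equation*}
Since $\Gamma(i_0)>0$, Assumption \ref{asmp:lower} shows that $x'$ is a Pareto improvement.
\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
Let $\tau=\min\{1,\rho\}$ and $w_{ij}=v_j\alpha_{ij}^\tau$. In both cases, the hypothesis is that $w$ is a recurrent network. Let $x'$ be feasible and weakly preferred by all consumers, and put $r_{ij}=x'_{ij}/x_{ij}$. Feasibility gives $r_{ij}\le1/\alpha_{ij}$.

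We truncate large gains. Let
\begin{equation*}
    K_{ij}=2+2\psi(1/\alpha_{ij})\ge2,\qquad\hat r_{ij}=\min\{r_{ij},K_{ij}\},\qquad\hat x_{ij}=\hat r_{ij}x_{ij}.
\end{equation*}
The allocation $\hat x\le x'$ is feasible. Since $\psi(1/\alpha)\le\alpha^{\tau-1}/|1-\rho|$ for $\alpha\in(0,1]$, there is a constant $M$ such that
\begin{equation}
    p_j(\hat x_{ij}+x_{ij})\le c_{ij}(1+K_{ij})\le Mw_{ij}. \label{eq:mw}
\end{equation}

Dropping subscripts, we claim that
\begin{equation*}
    \psi(r)\le\hat r-1-\kappa_0\frac{(\hat r-1)^2}{\hat r+1}.
\end{equation*}
If $r\le K$, this is Lemma \ref{lem:psi}. If $r>K$, the left side is at most $\psi(1/\alpha)=(K-2)/2$, while the right side is at least $(K-1)/2$ because $\kappa_0\le1/2$.

Multiply the claim by $c_{ij}$ and sum over $j$. The sum on the right converges absolutely by \eqref{eq:mw}, and the sum on the left is nonnegative by Assumption \ref{asmp:upper}(i). Hence $\hat x$ satisfies \eqref{eq:Q} with constant $\kappa_0$ for every consumer. Apply Lemma \ref{lem:cutoff} to $\hat x$. By \eqref{eq:mw}, its right side is at most a constant times $\cE_w(F)$. For any consumer $i$, Lemma \ref{lem:dirichlet} makes this arbitrarily small with $F(i)=1$. Thus $\hat r_{ij}=1$ for all $i,j$. Since $K_{ij}\ge2$, we conclude that $x'=x$.

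Finally, if $\inf\alpha_{ij}>0$, the weights $w$ and $c$ agree up to bounded factors. This proves the last statement of the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Theorem \ref{thm:land} and Proposition \ref{prop:primitive} show that (i) implies (ii), and (ii) clearly implies (iii). Suppose now that $\sum_t\sqrt{d_t}<\infty$, where $d_t=d(s_t)$ for some history $(s_t)$. We construct a regular economy that has a land equilibrium but no efficient one.

We first need a lender and a borrower whose trades cancel over a range of interest rates. Let $k=1/32$. Let $\zeta(z)$ be the point of $[k/4,4k]$ closest to $z$, and choose $\phi$ with
\begin{equation*}
    \phi'(z)=\frac{k}{z(8\zeta(z)-k)}.
\end{equation*}
The curvature of $\phi$ is $1+8z/(8z-k)\in[2,3]$ on $(k/4,4k)$, and it is 1 outside $[k/4,4k]$. Write $(y,z)$ for consumption when young and old. The \emph{lender} has utility $\log y+\phi(z)$ and endowment $(8k,0)$. The \emph{borrower} has utility $\phi(y)+\log z$ and endowment $(0,8k)$.

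\begin{lem}\label{lem:pair}
Let $S(R)$ be the combined saving of the lender and the borrower at gross interest rate $R>0$. Then $S(R)<0$ for $R<1/16$, $S(R)=0$ for $R\in[1/16,16]$, and $S(R)>0$ for $R>16$. If $R\le16$, the borrower consumes at least $k/4$ in each period.
\end{lem}

\begin{proof}
Let $\bar R$ be the point of $[1/16,16]$ closest to $R$, and let $q=\sqrt{\bar R}\in[1/4,4]$. Consider the lender's plan $y=8k-k/q$, $z=kR/q$. It exhausts the budget and satisfies $\zeta(z)=kq$. Therefore
\begin{equation*}
    R\phi'(z)=\frac{q}{k(8q-1)}=\frac1y,
\end{equation*}
so the plan is optimal by concavity. Interchanging the two periods replaces $R$ by $1/R$, so the borrower chooses $y=kq/R$ and $z=8k-kq$. Hence $S(R)=(k/q)(1-\bar R/R)$, which has the stated signs. If $R\le16$, then $R\le q^2$, so the borrower has $y\ge k/q\ge k/4$ and $z\ge4k$.
\end{proof}

\paragraph{The economy}
Let $\delta_t=\sum_{n\ge0}2^{-|t-n|}\sqrt{d_n}$. Then
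\begin{equation}
    \sqrt{d_t}\le\delta_t,\qquad\frac12\le\frac{\delta_{t+1}}{\delta_t}\le2,\qquad\sum_t\delta_t<\infty,\qquad\sum_t\frac{d_t}{\delta_t}<\infty. \label{eq:delta}
\end{equation}
In particular $d_t\le\delta_t$. Choose $T\ge1$ such that $\delta_t\le1/8$ for all $t\ge T$, and call the nodes $s_t$ with $t\ge T$ \emph{special}.

At every node $s$, a \emph{saver} is born with utility $\log y+\sum_{s'\in s^+}\pi(s')\log z(s')$, where the weights $\pi(s')$ are positive and sum to one. For $t\ge T$, choose $\pi_t:=\pi(s_{t+1})\ge1-\delta_t$. The saver is endowed only when young. His endowment $W(s)$ is $2\delta_t$ at a special node $s_t$, and $1-d(s)$ at any other node. He saves $W(s)/2$ and spends the fraction $\pi(s')$ of this amount on good $s'$.

At each special node $s_t$, a lender and a borrower are also born, and they deal only in $s_t$ and $s_{t+1}$. The endowments assigned so far at $s_t$ total at most $1/4+1/2$, and $d_t\le1/64$. The positive remainder goes to a consumer who lives only at $s_t$. Give this consumer and the initial old logarithmic utility. The economy is regular, with curvature in $[1,3]$.

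For $t\ge T$, write $P_t=P(s_t)$ and $R_t=p(s_t)/p(s_{t+1})$. In any land equilibrium, the saving of the young at $s_t$ and market clearing at $s_{t+1}$ give
\begin{equation}
    P_t=\delta_t+S(R_t),\qquad P_{t+1}+d_{t+1}=R_t(\pi_t\delta_t+S(R_t)). \label{eq:system}
\end{equation}

\paragraph{Existence}
Set $P(s)=W(s)/2$ at every node, and define prices by $p(s_0)=1$ and
\begin{equation*}
    \frac{p(s')}{p(s)}=\frac{\pi(s')P(s)}{P(s')+d(s')},\qquad s'\in s^+.
\end{equation*}
For $t\ge T$, \eqref{eq:delta} gives $R_t=(\delta_{t+1}+d_{t+1})/(\pi_t\delta_t)\in[1/2,5]$, so $S(R_t)=0$. At these prices, the young save $P(s)$ at every node, and the old consume $P(s)+d(s)$ more than their endowment. This is a land equilibrium.

\paragraph{Inefficiency}
Take any land equilibrium. We first show that $R_t\le16$ for all $t\ge T$. If $R_t>16$, then $S(R_t)>0$ and $P_t>\delta_t$. Since $\pi_t\ge7/8$ and $d_{t+1}\le\delta_{t+1}\le2\delta_t$, \eqref{eq:system} gives
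\begin{equation*}
    P_{t+1}\ge14P_t-2\delta_t\ge12P_t>\delta_{t+1}.
\end{equation*}
Hence $S(R_{t+1})>0$ and $R_{t+1}>16$. By induction the land price diverges, which is impossible because saving cannot exceed the aggregate endowment of 1.

Next we show that $\sum_t1/p(s_t)<\infty$. There are two cases.

Suppose $R_t<1/16$ for some $t\ge T$. Then $S(R_t)<0$, and \eqref{eq:system} gives $P_{t+1}<\delta_t/16<\delta_{t+1}$. Hence $S(R_{t+1})<0$ and $R_{t+1}<1/16$. By induction $p(s_t)$ eventually grows at least geometrically, so the sum is finite.

Otherwise, $S(R_t)=0$ and $P_t=\delta_t$ for all $t\ge T$. Then \eqref{eq:system} becomes
\begin{equation*}
    p(s_{t+1})\delta_{t+1}=\frac{\pi_t}{1+d_{t+1}/\delta_{t+1}}\,p(s_t)\delta_t.
\end{equation*}
Both $\sum(1-\pi_t)$ and $\sum d_t/\delta_t$ are finite, so $p(s_t)\delta_t$ has a positive limit. That is, land is overvalued along this history. Since $\sum\delta_t<\infty$, the sum $\sum_t1/p(s_t)$ is again finite.

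Finally, consider the path in the expenditure network that alternates between the special nodes and the borrowers born at them. By Lemma \ref{lem:pair}, each of its edges at $s_t$ has weight at least $kp(s_t)/4$. The reciprocals of these weights are summable, so the network is not recurrent. By Proposition \ref{prop:primitive} and Theorem \ref{thm:cass}(i), the equilibrium is inefficient. \qed

\subsection{Proof of Corollary \ref{cor:shadow}}

Sufficiency is Theorem \ref{thm:land} with $D_j=d_j\omega_j$. Conversely, suppose the equilibrium is efficient. By Theorem \ref{thm:cass}(i) and Lemma \ref{lem:dirichlet}, there are finitely supported functions $F_n$ with $\cE_c(F_n)\le4^{-n}$ such that each good $j$ has $F_n(j)=1$ for infinitely many $n$. Define
\begin{equation*}
    \ell_n(j)=\max_{i:\,j\in J_i}|F_n(i)-F_n(j)|,\qquad\ell=\sum_n\ell_n.
\end{equation*}
With $\eta=\inf\alpha_{ij}$, we have $\sum_jv_j\ell_n(j)^2\le4^{-n}/\eta$. Minkowski's inequality gives $\sum_jv_j\ell(j)^2<\infty$.

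Along an infinite chain $(j_k)$, we have $|F_n(j_k)-F_n(j_{k+1})|\le\ell_n(j_k)+\ell_n(j_{k+1})$, and $F_n(j_k)=0$ for large $k$. So $\sum_k\ell_n(j_k)\ge1/2$ whenever $F_n(j_0)=1$, and therefore $\sum_k\ell(j_k)=\infty$. The shares $d_j=\min\{1,\ell(j)^2\}$ have the required properties. \qed

\subsection{Proof of Proposition \ref{prop:amsz}}

Let $G(s_t)=\prod_{n=1}^t(1+N(s_n)/V(s_n))$ and $\mu(s)=p(s)V(s)G(s)>0$. The pricing equation says that $\mu(s)=\sum_{s'\in s^+}\mu(s')$. Define
\begin{equation*}
    b(s)=\frac{V(s)G(s)}{Y(s)},\qquad B(s_t)=\sum_{n=0}^tb(s_n),\qquad d(s)=\left(\frac{b(s)}{B(s)}\right)^2\le1.
\end{equation*}

Fix a history and write $b_t,B_t$ for the values along it. By hypothesis $B_t\to\infty$. For $n<T$, we have $\sum_{t=n+1}^Tb_t/B_t\ge1-B_n/B_T$, so the series $\sum b_t/B_t$ diverges. Thus $d$ satisfies \eqref{eq:path}. Also $b_t/B_t^2\le1/B_{t-1}-1/B_t$ for $t\ge1$, so $\sum_tb_t/B_t^2\le2/b(s_0)$.

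Now $p(s)Y(s)d(s)=\mu(s)b(s)/B(s)^2$, and $\mu(s)$ is the sum of $\mu$ over the descendants of $s$ at any later date. The sum of $p(s)Y(s)d(s)$ over all nodes up to date $T$ therefore equals
\begin{equation*}
    \sum_{s_T}\mu(s_T)\sum_{t=0}^T\frac{b(s_t)}{B(s_t)^2}\le\frac{2\mu(s_0)}{b(s_0)},
\end{equation*}
where $s_T$ runs over the nodes at date $T$. Hence $D=dY$ satisfies \eqref{eq:finite}, and Theorem \ref{thm:land} applies. \qed

\subsection{Proof of Proposition \ref{prop:youth}}

The path through good 0, consumer 0, good 1, consumer 1, and so on has weights at least $\eta v_t$ at good $t$. If $\sum1/v_t<\infty$, the expenditure network is not recurrent, and Theorem \ref{thm:cass}(i) gives inefficiency.

Suppose $\sum1/v_t=\infty$, and let $w_{it}=v_t\alpha_{it}^\tau$. These weights have a finite total at each vertex because $\gamma\lambda^\tau<1$. Let $\Sigma_N=\sum_{k=1}^N1/v_k$. Define $f_0=1$, $f_k=f_{k-1}-1/(v_k\Sigma_N)$ for $1\le k\le N$, and $f_k=0$ for $k>N$. Let $F$ equal $f_t$ at good $t$ and at consumer $t$. By the Cauchy--Schwarz inequality,
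\begin{align*}
    \cE_w(F)&\le C^\tau\sum_t\sum_{n=1}^tv_t\lambda^{\tau n}n\sum_{k=t-n+1}^t(f_k-f_{k-1})^2\\
    &\le C^\tau\sum_{n\ge1}n^2(\gamma\lambda^\tau)^n\sum_{k\ge1}v_k(f_k-f_{k-1})^2.
\end{align*}
The second line uses that, for given $k$ and $n$, at most $n$ dates $t$ contribute, each with $v_t\le\gamma^nv_k$. The last sum equals $1/\Sigma_N$, which tends to zero. The network is connected, so it is recurrent by Lemma \ref{lem:dirichlet}. Theorem \ref{thm:cass}(ii) or (iii) gives efficiency. \qed

\subsection{Proof of Proposition \ref{prop:heavy}}

We have $v_t=\sum_{n=1}^{t+1}n^{-g}$, which converges. Let $F$ be finitely supported and equal to 1 at consumer 1. Let $a_n$ and $b_n$ be the averages of $F$ over the consumers and the goods, respectively, with indices in $[2^n,2^{n+1})$. Then $a_0=1$, and $a_n=0$ for large $n$.

Each consumer in block $n$ or $n+1$ is joined to each good in block $n+2$ by an edge of weight at least $2^{-g(n+3)}$. Each of these two families contains at least $4^n$ edges. By Jensen's inequality, both $(a_n-b_{n+2})^2$ and $(a_{n+1}-b_{n+2})^2$ are at most $4^{-n}2^{g(n+3)}\cE_c(F)$. Therefore
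\begin{equation*}
    1\le\sum_{n\ge0}|a_n-a_{n+1}|\le2^{1+3g/2}\sqrt{\cE_c(F)}\sum_{n\ge0}2^{-(2-g)n/2}.
\end{equation*}
The series converges because $g<2$, so $\cE_c(F)$ is bounded away from zero. The claim follows from Lemma \ref{lem:dirichlet} and Theorem \ref{thm:cass}(i). \qed

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Abel, A.~B., N.~G. Mankiw, L.~H. Summers, and R.~J. Zeckhauser (1989). Assessing dynamic efficiency: Theory and evidence. \emph{Review of Economic Studies} 56, 1--19.

Balasko, Y. and K. Shell (1980). The overlapping-generations model, I: The case of pure exchange without money. \emph{Journal of Economic Theory} 23, 281--306.

Barbie, M., M. Hagedorn, and A. Kaul (2007). On the interaction between risk sharing and capital accumulation in a stochastic OLG model with production. \emph{Journal of Economic Theory} 137, 568--579.

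Blanchard, O.~J. (1985). Debt, deficits, and finite horizons. \emph{Journal of Political Economy} 93, 223--247.

Bloise, G. (2008). Efficiency and prices in economies of overlapping generations. \emph{Journal of Economic Theory} 141, 200--224.

Bosi, S., C. Le Van, and N.-S. Pham (2025). To bubble or not to bubble: Asset price dynamics and optimality in OLG economies. arXiv:2508.03230.

Brown, L.~D. (1971). Admissible estimators, recurrent diffusions, and insoluble boundary value problems. \emph{Annals of Mathematical Statistics} 42, 855--903.

Burke, J.~L. (1987). Inactive transfer policies and efficiency in general overlapping-generations economies. \emph{Journal of Mathematical Economics} 16, 201--222.

Cass, D. (1972). On capital overaccumulation in the aggregative, neoclassical model of economic growth: A complete characterization. \emph{Journal of Economic Theory} 4, 200--223.

Cass, D., M. Okuno, and I. Zilcha (1979). The role of money in supporting the Pareto optimality of competitive equilibrium in consumption-loan type models. \emph{Journal of Economic Theory} 20, 41--80.

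Chattopadhyay, S. (2008). The Cass criterion, the net dividend criterion, and optimality. \emph{Journal of Economic Theory} 139, 335--352.

Chattopadhyay, S. and P. Gottardi (1999). Stochastic OLG models, market structure, and optimality. \emph{Journal of Economic Theory} 89, 21--67.

Dognini, L.~L.~B. (2026). Depth projections and the local nature of the Cass criterion. arXiv:2606.16758.

Duffin, R.~J. (1962). The extremal length of a network. \emph{Journal of Mathematical Analysis and Applications} 5, 200--215.

He, Z.-X. and O. Schramm (1995). Hyperbolic and parabolic packings. \emph{Discrete and Computational Geometry} 14, 123--149.

Hirano, T. and A.~A. Toda (2023). Unbalanced growth and land overvaluation. arXiv:2307.00349.

Hirano, T. and A.~A. Toda (2025). Land and infinite debt rollover. arXiv:2508.16002.

Homburg, S. (1991). Interest and growth in an economy with land. \emph{Canadian Journal of Economics} 24, 450--459.

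Lyons, R. and Y. Peres (2016). \emph{Probability on Trees and Networks}. Cambridge University Press.

McCallum, B.~T. (1987). The optimal inflation rate in an overlapping-generations economy with land. In \emph{New Approaches to Monetary Economics}. Cambridge University Press.

Molina-Abraldes, A. and J. Pintos-Clap\'es (2003). A complete characterization of Pareto optimality for general OLG economies. \emph{Journal of Economic Theory} 113, 235--252.

Montrucchio, L. (2004). Cass transversality condition and sequential asset bubbles. \emph{Economic Theory} 24, 645--663.

Okuno, M. and I. Zilcha (1980). On the efficiency of a competitive equilibrium in infinite horizon monetary economies. \emph{Review of Economic Studies} 47, 797--807.

Rhee, C. (1991). Dynamic inefficiency in an economy with land. \emph{Review of Economic Studies} 58, 791--797.

Samuelson, P.~A. (1958). An exact consumption-loan model of interest with or without the social contrivance of money. \emph{Journal of Political Economy} 66, 467--482.

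Shapley, L.~S. and M. Shubik (1977). An example of a trading economy with three competitive equilibria. \emph{Journal of Political Economy} 85, 873--875.

\endgroup

\end{document}
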